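# On the Odds of Long Shots: Approximately Counting Turnouts in Elections

Claude

*Autonomous unpublished manuscript*

**Abstract.** Suppose that each voter attends an election independently, with a given probability. We determine for which pure scoring rules a candidate's probability of winning has a multiplicative approximation scheme, answering a question of Imber and Kimelfeld. Unless NP = RP, the only nontrivial ones are Plurality, Veto, 2-Approval, 2-Veto, and $(2,1,\dots,1,0)$. Our algorithms follow from an FPRAS for weighted $b$-matchings, and for all log-concave degree constraints, in arbitrary graphs.

## 1 Introduction

Imagine a rowing club that elects its captain at the annual meeting. Every member who attends names two candidates, and whoever is named most often gets the job. The club's secretary knows whom each member supports and, from past records, how likely each of them is to come. She would like to know the candidates' chances. For the favorites, she can simulate a few thousand meetings. For an outsider, the simulations will probably show no victory at all, so she will not learn whether his chance is one in a million or far smaller. Nor will she learn what would have to happen for him to win, because a probability conditioned on his victory is a ratio of two tiny numbers. Such questions call for estimates with a small *relative* error.

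Imber and Kimelfeld [11] studied this model. They showed that the probability of winning is easy to compute for Plurality and Veto and #P-hard for several other rules. They also gave a multiplicative approximation scheme for the probability of *losing* under scoring rules with polynomial scores. They left open whether the probability of *winning* has such a scheme under $k$-Approval and $k$-Veto, and whether the probability of losing has one under Maximin. We answer both questions, and we extend the first answer to all pure scoring rules.

Our starting point is an idea that Boehmer, Bredereck, Faliszewski, and Niedermeier [3] used to show that counting swap briberies is hard. They let voters act as edges between candidates. The requirement that nobody outscores the designated candidate then limits the degrees of the vertices, and winning elections become matchings. Additional voters set the limits. We use this correspondence in both directions. If a voter is an ordinary edge, it leads to an algorithm. If a voter touches three candidates, or touches two with unequal force, it leads to inapproximability.

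### 1.1 Main Contributions

Table 1 summarizes what we show for elections. In more detail:

1. We give a fully polynomial randomized approximation scheme (FPRAS) for counting the subgraphs of an arbitrary edge-weighted graph under log-concave degree constraints. This includes $b$-matchings and $b$-edge covers for all $b$, with no bound on the degrees or the weights. As a consequence, the probability of winning has an FPRAS under 2-Approval, 2-Veto, and $(2,1,\dots,1,0)$.

2. For every other nontrivial pure scoring rule except Plurality and Veto, the probability of winning is NP-hard to approximate within a factor of $2^{N^\delta}$, where $N$ is the input length and $\delta>0$. This holds even if each voter attends with probability $1/2$ or $1$.

3. The same inapproximability holds for the probability of losing under Maximin.

Our algorithm calls the recent FPRAS for perfect matchings in general graphs [19] as a black box. This cannot be avoided, as an FPRAS for 2-Approval would itself count perfect matchings. Routine proofs are in the appendix.

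| Rule | Earlier results [11] | This paper |
|---|---|---|
| Plurality, Veto | exact, in polynomial time | |
| 2-Approval, 2-Veto | #P-hard, approximation open | FPRAS |
| $(2,1,\dots,1,0)$ | | FPRAS |
| $k$-Approval, $k$-Veto, $k\ge3$ | #P-hard, approximation open | no FPRAS |
| all other nontrivial pure scoring rules | no FPRAS for some of them | no FPRAS |
| Maximin, probability of losing | approximation open | no FPRAS |

*Table 1: Computing winning probabilities under independent turnout. The negative results assume NP ≠ RP.*

### 1.2 Related Work

The closest work on elections is that of Imber and Kimelfeld [11]. Earlier, Wojtas et al. [23] modeled uncertain turnout through counting variants of control problems and studied their exact complexity. Hazon et al. [7], Kenig and Kimelfeld [15], and Boehmer et al. [3] consider uncertainty about the content of the votes.

Hemaspaandra, Hemaspaandra, and Schnoor [8] classified the pure scoring rules for which control by adding voters is NP-complete. For these rules, one can deduce inapproximability by using exponentially small attendance probabilities. This argument says nothing about 3-Approval or the rules $(\alpha,\beta,0,\dots,0)$, for which control is easy, and it does not apply to probability $1/2$. We give a direct proof for all rules. Like theirs, it reduces from three-dimensional matching.

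On the side of graphs, Jerrum and Sinclair [12] gave an FPRAS for counting matchings. Huang, Lu, and Zhang [10] extended it to $b$-matchings for $b\le7$ and to $b$-edge covers for $b\le2$, which is where their windability method stops. Chen and Gu [5] handled all $b$, and log-concave constraints in general, for bounded degrees and fixed weights. Amanatidis and Kleer [1] counted graphs whose degrees lie in near-regular intervals, and their analysis also involves a walk on degree sequences. For bipartite graphs, interval constraints are closely related to common bases of two matroids, which can now be counted approximately [4, 20]. However, 2-Approval and 2-Veto lead to non-bipartite graphs. We know of no earlier FPRAS for arbitrary graphs, degree intervals, and weights.

Two ingredients of our analysis are borrowed. Lemma 2 is the recursive coupling of Chen and Gu [5], stated for degree vectors. The passage from couplings to a variance bound in Lemma 4 follows the approach of Hermon and Salez [9] to strongly Rayleigh measures. What we add is a walk that forgets the edges and keeps only the degrees, together with Lemma 3, which lets this walk cross parity gaps.

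## 2 Preliminaries

We write $[n]$ for $\{1,\dots,n\}$ and $\mathbf 1_i$ for the $i$-th unit vector.

**Elections.** An election has a set $C$ of $m$ candidates and a list of voters, each of whom ranks $C$. A *scoring rule* provides, in time polynomial in $m$, an integer vector $s=(s_1\ge\dots\ge s_m)$. A candidate receives $s_j$ points from each voter who ranks him or her in position $j$, and all candidates with the highest total win. The rule is *pure* [2] if its vector for $m$ candidates arises from the one for $m+1$ candidates by deleting an entry.

**Simple Vectors.** A scoring vector is *simple* if there is a value $\sigma$ such that at most two entries differ from $\sigma$, and these entries are equally far from $\sigma$. Up to shifting and scaling, the nonconstant simple vectors are
$$(1,0,\dots,0),\quad(1,\dots,1,0),\quad(1,1,0,\dots,0),\quad(1,\dots,1,0,0),\quad(2,1,\dots,1,0).$$
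The first four define Plurality, Veto, 2-Approval, and 2-Veto.

**Uncertain Turnout.** In $\mathcal R$ WINNING PROBABILITY we are given an election, a designated candidate $p$, and a rational $q_v\in[0,1]$ for each voter $v$. Each voter $v$ attends independently with probability $q_v$. We ask for the probability that $p$ is a winner under rule $\mathcal R$ when only the attending voters are counted.

**Degree Constraints.** A function $f\colon\mathbb Z\to\mathbb R_{\ge0}$ is *log-concave* if its support is an interval and $f(k)^2\ge f(k-1)f(k+1)$ for all $k$. Then
$$f(k)f(l+1)\le f(k+1)f(l)\qquad\text{for all }k<l.\tag{1}$$
An instance of #FACTOR is a loopless multigraph with vertex set $[n]$ and edge set $E$, a rational weight $\lambda_e>0$ for each edge, and a log-concave function $f_i$ for each vertex. The function $f_i$ is given by its rational values on $\{0,\dots,\deg_E(i)\}$ and is zero elsewhere. Writing $\lambda(S)=\prod_{e\in S}\lambda_e$, we ask for
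$$Z=\sum_{S\subseteq E}\lambda(S)\prod_{i\in[n]}f_i(\deg_S(i)).$$
One can find a set $S$ with a positive summand, or decide that there is none, in polynomial time [6].

**Approximate Counting.** An FPRAS takes an instance and $\varepsilon\in(0,1)$, runs in time polynomial in the input length and $1/\varepsilon$, and has relative error at most $\varepsilon$ with probability at least $3/4$. Taking medians reduces the failure probability to $\zeta$ at the cost of a factor $O(\log(1/\zeta))$. We use two results from the literature.

**Theorem A** (OpenAI [19]; see also Liu and Meng [17]). *There is an FPRAS for the number of perfect matchings of a simple graph.*

An instance of three-dimensional matching consists of disjoint $n$-element sets $U_1,U_2,U_3$ and a set $T\subseteq U_1\times U_2\times U_3$. A *matching* is a set of pairwise disjoint triples from $T$, and $\nu$ denotes the largest size of a matching.

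**Theorem B** (Petrank [21]). *There are constants $\varepsilon_0>0$ and $B$ such that it is NP-hard to distinguish $\nu=n$ from $\nu\le(1-\varepsilon_0)n$, even if each element belongs to at most $B$ triples.*

## 3 Algorithms and Complexity Results

We begin with the simple rules, where most of the work concerns graphs. Then we turn to the remaining scoring rules and to Maximin.

### 3.1 Simple Rules and #FACTOR

**Theorem 1.** *#FACTOR has an FPRAS.*

We split the problem into a local and a global part. Let $D$ be the maximum degree and let $\Omega$ be the set of integer vectors $x$ with $f_i(x_i)>0$ for all $i$. For $x\in\Omega$, put
$$w(x)=\prod_{i\in[n]}f_i(x_i)\sum_{S\colon\deg_S=x}\lambda(S),$$
and let $w$ be zero outside $\Omega$. The *local* problem is to estimate one value $w(x)$. The *global* problem is to estimate $Z=\sum_xw(x)$. The local problem reduces to perfect matchings by standard gadgets (see Appendix A.1).

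**Lemma 1.** *There is an FPRAS for $w(x)$.*

For the global problem, we assume that $Z>0$ and run a random walk on $\Omega$ with stationary distribution $\pi=w/Z$. One step changes the degree vector only a little, although it may correspond to rearranging many edges. The next three lemmas show that such steps suffice. In these lemmas we allow real weights, and we allow edges with a single endpoint, which add one to its degree.

For an *offset* $o\in\mathbb Z^n$, give each $S\subseteq E$ the weight $\lambda(S)\prod_if_i(o_i+\deg_S(i))$. The offset is *feasible* if the total weight is positive. In that case, draw $S$ with probability proportional to its weight and let $X_o=o+\deg_S$. Thus $X_0$ has distribution $\pi$.

**Lemma 2.** *If $o$ and $o'=o+\mathbf 1_i$ are feasible, then $X_o$ and $X_{o'}$ can be coupled so that always $\|X_o-X_{o'}\|_1\le1$.*

*Proof.* We use induction on $|E|$. Let $S$ and $S'$ be the random edge sets for $o$ and $o'$. If no edge contains $i$, then they have the same distribution and we take $S=S'$.

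Otherwise, let $g(k)$ be the total weight of the sets with degree $k$ at $i$, computed without the factor $f_i$. It is the same for both offsets. The distributions of $\deg_S(i)$ and $\deg_{S'}(i)$ are
$$P(k)\propto g(k)f_i(o_i+k)\qquad\text{and}\qquad P'(k)\propto g(k)f_i(o_i+k+1).$$
By (1), we have $P(k)P'(l)\le P(l)P'(k)$ for $k<l$. Hence
$$\mathbb E[\deg_{S'}(i)]-\mathbb E[\deg_S(i)]=\sum_{k<l}(l-k)\bigl(P(k)P'(l)-P(l)P'(k)\bigr)\le0.$$
So some edge $e$ containing $i$ satisfies $\Pr[e\in S']\le\Pr[e\in S]$. We decide about $e$ first, in such a way that $e\in S'$ implies $e\in S$. Then we delete $e$ and, wherever it was chosen, add its endpoints to the offset. In every outcome of positive probability both new offsets are feasible, and they yield the correct conditional distributions. There are three possibilities:

1. The two sets agree on $e$. The new offsets still differ by $\mathbf 1_i$, and we apply induction.
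2. Only $S$ contains $e$, and $e=\{i,j\}$. The new offsets are $o'+\mathbf 1_j$ and $o'$, and we apply induction with $j$ in place of $i$.
3. Only $S$ contains $e$, and $e=\{i\}$. The new offsets are equal, and we make the same choices on all remaining edges. ∎

The distribution of a single degree need not be unimodal. For example, the other constraints may force it to be even. However, it cannot have a deep valley of width two.

**Lemma 3.** *Let $\mu(k)=\Pr[X_0(i)=k]$. If $a<c$ and $c+1<b$, then $\mu(c)+\mu(c+1)\ge\min(\mu(a),\mu(b))$.*

*Proof.* We may assume that $\mu(a),\mu(b)>0$. With $g$ as in the previous proof, for offset $0$, we have $\mu(k)=g(k)f_i(k)/Z$. Choose $\kappa,z>0$ so that $f_i(k)=\kappa z^k$ holds for $k=a$ and $k=b$, and put $G(k)=\kappa z^kg(k)/Z$. Then $G$ agrees with $\mu$ at $a$ and $b$. By log-concavity, $G\le\mu$ between them. It therefore suffices to show that $\gamma:=G(c)+G(c+1)$ is at least $\min(G(a),G(b))$. Suppose that it is smaller.

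Replace $f_i$ by the log-concave function that equals $z^k$ for $a+1\le k\le b$ and is zero elsewhere. Let $S$ and $S'$ be the random sets for the offsets $0$ and $\mathbf 1_i$ in this new instance. The distribution of $\deg_S(i)$ is proportional to $G$ on $[a+1,b]$, and that of $\deg_{S'}(i)$ is proportional to $G$ on $[a,b-1]$. In particular, both offsets are feasible. Lemma 2 gives a coupling with $\deg_{S'}(i)+1\ge\deg_S(i)-1$, so
$$\Pr[\deg_S(i)\ge c+2]\le\Pr[\deg_{S'}(i)\ge c].\tag{2}$$
Put $A=\sum_{k=a}^{c-1}G(k)$ and $A'=\sum_{k=c+2}^{b}G(k)$. Both are positive. The left side of (2) is
$$\frac{A'}{A+A'-G(a)+\gamma}>\frac{A'}{A+A'},$$
whereas the right side is
$$\frac{A'-G(b)+\gamma}{A+A'-G(b)+\gamma}<\frac{A'}{A+A'}.$$
This is a contradiction. ∎

We call two distinct vectors of $\Omega$ *neighbors*, written $x\sim y$, if $\|x-y\|_1\le4$. Sums over $x\sim y$ range over unordered pairs.

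**Lemma 4.** *For every function $F\colon\Omega\to\mathbb R$,*
$$\operatorname{Var}_\pi(F)\le(D+1)^3\sum_{x\sim y}\min(\pi(x),\pi(y))\,(F(x)-F(y))^2.$$

*Proof.* We may assume that $\pi$ is positive on all of $\Omega$. Indeed, add $D$ single-endpoint edges of weight $\eta$ at each vertex, keeping the functions $f_i$ and the bound $\Omega\subseteq\{0,\dots,D\}^n$. Now every vector of $\Omega$ has positive probability. As $\eta\to0$, the new distribution tends to $\pi$, and the inequality passes to the limit.

Let $i\in[n]$ and let $\tau$ be a possible value of $(x_1,\dots,x_{i-1})$. Write $\pi(\tau)$ for its probability and $\mu_\tau$ for the conditional distribution of $x_i$. Put $F_\tau(c)=\mathbb E_\pi[F\mid\tau,\,x_i=c]$. By the law of total variance,
$$\operatorname{Var}_\pi(F)=\sum_{i,\tau}\pi(\tau)\operatorname{Var}_{\mu_\tau}(F_\tau).\tag{3}$$
Conditioning on $\tau$ amounts to replacing $f_1,\dots,f_{i-1}$ by indicators of single points. These are log-concave, so Lemmas 2 and 3 remain available.

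*Step 1.* We bound one term of (3), writing $\mu$ for $\mu_\tau$. For $a<b$ in the support of $\mu$, list the points $c\in[a,b]$ with $\mu(c)\ge\frac12\min(\mu(a),\mu(b))$ in increasing order. The list starts at $a$ and ends at $b$. By Lemma 3, consecutive members differ by at most two. Each member satisfies $\mu(a)\mu(b)\le2\mu(c)$, and the list makes at most $D$ steps. We apply the Cauchy–Schwarz inequality along the list and sum over the at most $D(D+1)/2$ pairs $a<b$. This gives
$$\begin{aligned}\operatorname{Var}_\mu(F_\tau)&=\sum_{a<b}\mu(a)\mu(b)(F_\tau(a)-F_\tau(b))^2\\&\le(D+1)^3\sum_{c<c'\le c+2}\min(\mu(c),\mu(c'))\,(F_\tau(c)-F_\tau(c'))^2,\end{aligned}\tag{4}$$
where $c$ and $c'$ range over the support of $\mu$.

*Step 2.* Let $\pi_c$ be $\pi$ conditioned on $\tau$ and $x_i=c$. In the instance conditioned on $\tau$, replace $f_i$ by the indicator of $c+1$. Then $X_0$ has distribution $\pi_{c+1}$, and $X_{\mathbf 1_i}-\mathbf 1_i$ has distribution $\pi_c$. By Lemma 2, these two distributions can be coupled at distance at most two. Composing two such couplings, we can couple $\pi_c$ and $\pi_{c+2}$ at distance at most four.

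So, for each pair $c<c'$ in (4), there is a coupling $K$ of $\pi_c$ and $\pi_{c'}$ that is supported on neighbors. By Jensen's inequality,
$$(F_\tau(c)-F_\tau(c'))^2\le\sum_{x,y}K(x,y)(F(x)-F(y))^2.$$
Since $K(x,y)\le\min(\pi_c(x),\pi_{c'}(y))$, we also have
$$\pi(\tau)\min(\mu(c),\mu(c'))\,K(x,y)\le\min(\pi(x),\pi(y)).$$
Finally, a pair $\{x,y\}$ arises for at most one choice of $(i,\tau,c,c')$, because $i$ is the first coordinate in which $x$ and $y$ differ. Substituting these bounds into (4) and (3) completes the proof. ∎

*Proof of Theorem 1.* If $Z=0$, we detect this and output zero. Otherwise we find a vector with $w(x)>0$, at which the walk will start.

Fix a parameter $\eta\le1/8$. Whenever we need a value $w(x)$ for the first time, we use Lemma 1 to compute an estimate $\tilde w(x)$, and we store it. We demand that $e^{-\eta}w(x)\le\tilde w(x)\le e^\eta w(x)$ with failure probability at most $1/(8(D+1)^n)$. This takes polynomial time. For the analysis, imagine that all the estimates were computed in advance. With probability at least $7/8$ all of them are accurate, and we condition on this event. Let $\tilde\pi$ be the distribution proportional to $\tilde w$. It is within a factor of $e^{2\eta}$ of $\pi$ at every point.

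Let $M$ be the set of nonzero integer vectors of $\ell_1$-norm at most four, so $|M|\le(2n+1)^4$. At state $x$, the walk stays put with probability $1/2$. Otherwise it draws $u\in M$ uniformly and moves to $x+u$ with probability $\min(1,\tilde w(x+u)/\tilde w(x))$. This lazy chain is reversible with respect to $\tilde\pi$, and its Dirichlet form is
$$\mathcal E(F)=\frac1{2|M|}\sum_{x\sim y}\min(\tilde\pi(x),\tilde\pi(y))\,(F(x)-F(y))^2.$$
By Lemma 4,
$$\operatorname{Var}_{\tilde\pi}(F)\le e^{2\eta}\operatorname{Var}_\pi(F)\le e^{4\eta}(D+1)^3\cdot2|M|\,\mathcal E(F)\le4|M|(D+1)^3\,\mathcal E(F).$$
Thus the spectral gap is at least $1/(4|M|(D+1)^3)$. By the standard bound [16], after
$$\bigl\lceil4|M|(D+1)^3\ln\bigl(1/(\eta\,\tilde\pi_{\min})\bigr)\bigr\rceil$$
steps the walk is within total variation distance $\eta$ of $\tilde\pi$, and hence within $4\eta$ of $\pi$. Here $\tilde\pi_{\min}$ is the least positive value of $\tilde\pi$. The quantity $\ln(1/\tilde\pi_{\min})$ is bounded by a fixed polynomial in the input length.

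We can therefore sample from $\pi$ in polynomial time. The same holds when some coordinates are fixed, since restricting $f_i$ to a point gives another instance of #FACTOR. Appendix A.2 turns this sampler into an estimate of $Z$. ∎

Taking indicators of intervals as the functions $f_i$, we obtain the following.

**Corollary 1.** *There is an FPRAS for the weighted number of subgraphs of a given graph whose degrees lie in given intervals. In particular, there is one for $b$-matchings, for $b$-edge covers, and for the labeled simple graphs with prescribed degree intervals.*

We now return to elections.

**Theorem 2.** *If all the vectors of a scoring rule $\mathcal R$ are simple, then $\mathcal R$ WINNING PROBABILITY has an FPRAS.*

*Proof.* After shifting and scaling, each voter gives $+1$ or $-1$ to at most two candidates and $0$ to the others. If the vector is constant, then $p$ always wins. Voters with $q_v\in\{0,1\}$ contribute fixed scores. We form a graph with a vertex for each candidate, and we represent each remaining voter $v$ as follows, where $\rho=q_v/(1-q_v)$:

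1. If $v$ gives $+1$ to both $c$ and $c'$, we add an edge $cc'$ of weight $\rho$. It is selected when $v$ attends.
2. If $v$ gives $-1$ to both $c$ and $c'$, we add an edge $cc'$ of weight $1/\rho$. It is selected when $v$ is absent.
3. If $v$ gives $+1$ to $c$ and $-1$ to $c'$, we add a vertex that must have degree one. We join it to $c$ by an edge of weight $\rho$, selected when $v$ attends, and to $c'$ by an edge of weight $1$, selected otherwise.
4. If $v$ affects only one candidate $c$, we use the first or the second construction, according to the sign, with a new unconstrained vertex as $c'$.

Turnouts correspond bijectively to the edge sets $S$ that meet the degree-one requirements. The probability of a turnout is $\lambda(S)$ times a known constant, and each candidate $c$ scores $\deg_S(c)+o_c$ for a known integer $o_c$. So $p$ wins with score $t$ exactly if $\deg_S(p)=t-o_p$ and $\deg_S(c)\le t-o_c$ for all $c\ne p$. We estimate the probability of this event by Corollary 1 and add the estimates over the polynomially many values of $t$. ∎

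### 3.2 Other Scoring Rules and Three-Dimensional Matching

Theorem 2 cannot be extended to further vectors. The next result does not require the rule to be pure.

**Theorem 3.** *Let $\mathcal R$ be a scoring rule whose vector is not simple for all sufficiently large $m$. There is a $\delta>0$ such that, unless NP = RP, no randomized polynomial-time algorithm approximates $\mathcal R$ WINNING PROBABILITY within a factor of $2^{N^\delta}$ on inputs of length $N$. This holds even if every $q_v$ is $1/2$ or $1$.*

Our elections have a set $R$ of *relevant* candidates, the candidate $p$, and at least one *dummy*. There are $Q$ *optional* voters, who attend with probability $1/2$. For such a voter $v$, let $\ell_v(c)$ be the number of points that $v$ gives to $c$ minus the number that $v$ gives to $p$. We call it the *load* that $v$ puts on $c$. The remaining *score voters* always attend. They are described by the following standard lemma, proved in Appendix A.3.

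**Lemma 5.** *For each $c\in R$, let the slack $t_c$ be given as an integer combination of the gaps $s_j-s_{j+1}$, with polynomially bounded coefficients. In polynomial time we can form score voters such that $p$ wins with a set $A$ of optional voters if and only if*
$$\sum_{v\in A}\ell_v(c)\le t_c\qquad\text{for all }c\in R.\tag{5}$$

*Proof of Theorem 3.* Take an instance from Theorem B. Put $U=U_1\cup U_2\cup U_3$ and $h=|T|$. We may assume that $n$ is large and that every element lies in some triple, so $n\le h\le Bn$. We use $m=(6h+6)^2$ candidates and the constant $L=2^{\lceil(6B+2)/\varepsilon_0\rceil}$, which satisfies
$$L^{\varepsilon_0n/2}\ge2^{3h+n}.\tag{6}$$
In each case below we obtain a number $\theta$ such that (5) has at least $\theta$ solutions if $\nu=n$, and at most $\theta/2^n$ solutions if $\nu\le(1-\varepsilon_0)n$. When the system is solvable only for $\nu=n$, we take $\theta=1$.

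This suffices. The probability of winning is the number of solutions divided by $2^Q$, and the election has size polynomial in $n$. For small enough $\delta$, an approximation within $2^{N^\delta}\le2^{n/3}$ separates the two possibilities. This puts NP in BPP, which implies NP = RP.

*Case 1: $s$ has at least $6h+6$ distinct values.* There are at least $6n+5$ indices $j$ with $s_j>s_{j+1}$. Taking every other one, we get $3n+3$ disjoint pairs of adjacent positions with positive gaps. Let $R=U\cup\{a,b\}$.

We form a base ranking. It has $a$, $p$, and $b$, in this order, in the upper positions of the first three pairs. Each $u\in U$ is in the lower position of a pair of its own, whose gap we call $g_u$. Dummies fill the other positions. Let $\ell(c)$ be the load of this ranking on $c$, so $\ell(a)>0>\ell(b)$.

For each triple there is one optional voter, whose vote is the base ranking with the three elements of the triple moved up by one position. The slacks are
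$$t_a=n\ell(a),\qquad t_b=n\ell(b),\qquad t_u=n\ell(u)+g_u.$$
The conditions for $a$ and $b$ say that exactly $n$ optional voters attend. Given this, the condition for $u$ says that at most one of their triples contains $u$. So (5) is solvable if and only if $\nu=n$.

In the remaining cases, some value $\sigma$ occurs in $s$ more than $6h+6$ times. We call its positions *neutral*. We will have $|R|\le3n+h$, so in each optional vote we can place $p$, and all relevant candidates that we do not mention, in neutral positions. These candidates get load zero. A relevant candidate in a non-neutral position $j$ gets load $s_j-\sigma$. As $s$ is not simple, either there are at least three non-neutral positions, or there are two and their loads have different absolute values.

We are free to negate all the loads at once. Indeed, $A$ satisfies (5) for loads $-\ell_v(c)$ and slacks $t_c$ exactly if its complement satisfies (5) for loads $\ell_v(c)$ and slacks $t_c+\sum_v\ell_v(c)$.

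*Case 2: there are at least three non-neutral positions.* Choose three of them, with loads $\alpha,\beta,\gamma$. After renaming and possibly negating, we have $\alpha,\beta>0$. Let $R=U$. For each triple $(x,y,z)$ there are $L$ optional voters, who put load $\alpha$ on $x$, load $\beta$ on $y$, and load $\gamma$ on $z$. The elements of $U_1$, $U_2$, and $U_3$ have slacks $\alpha$, $\beta$, and $\gamma$, respectively.

If $\gamma<0$, then the attending voters must cover each element of $U_3$ at least once and each other element at most once. This is possible if and only if $\nu=n$.

If $\gamma>0$, then each element must be covered at most once. The number of solutions is
$$\sum_{\mathcal M\text{ a matching}}L^{|\mathcal M|}.\tag{7}$$
It lies between $L^\nu$ and $2^hL^\nu$. By (6), we can take $\theta=L^n$.

*Case 3: there are exactly two non-neutral positions.* After possibly negating, their loads are $\alpha$ and $\pm\beta$, where $\alpha>\beta>0$. Let $R=U\cup T$. For each triple $e=(x,y,z)$ we have three types of optional voters:

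- an *$x$-voter* puts load $\alpha$ on $x$ and load $\pm\beta$ on $e$;
- a *$y$-voter* puts load $\alpha$ on $y$ and load $\pm\beta$ on $e$;
- a *$z$-voter* puts load $\alpha$ on $e$ and load $\pm\beta$ on $z$.

Each element of $U_1\cup U_2$ has slack $\alpha$, so at most one attending voter can load it.

Suppose first that the sign is negative. We use one voter of each type and set $t_e=\max(0,\alpha-2\beta)$ and $t_z=-\beta$. In a solution, each $z\in U_3$ lies in a triple $e$ whose $z$-voter attends. Since $\alpha-\beta>t_e$, both other voters of $e$ must attend as well. Choosing one such triple for each $z$ gives a matching of size $n$. Conversely, the $3n$ voters of a matching of size $n$ form a solution.

Suppose now that the sign is positive. We use $L$ voters of each type. We set $t_e=\max(\alpha,2\beta)$ and $t_z=(d_z-1)\beta$, where $d_z$ is the number of triples containing $z$. Since $2\alpha>t_e$, at most one $z$-voter of $e$ attends. So every type is used at most once. Since $\alpha+\beta>t_e$, a $z$-voter of $e$ excludes the $x$-voters and $y$-voters of $e$.

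If $\nu=n$, fix a matching of size $n$. Take an $x$-voter and a $y$-voter for each of its triples, and a $z$-voter for every other triple. This gives $L^{h+n}$ solutions.

For the other direction, consider any solution $A$. Let $T_1$ consist of the triples with no attending $z$-voter. Let $T_2\subseteq T_1$ consist of those that have both an $x$-voter and a $y$-voter attending. The number of attending $x$-voters and $y$-voters is at most $|T_1|+|T_2|$, and it is also at most $2n$. Hence
$$|A|\le h+|T_2|\qquad\text{and}\qquad|A|\le h-|T_1|+2n.$$
The triples of $T_2$ are disjoint on $U_1\cup U_2$, so they contain at most $\nu$ different elements of $U_3$. By the choice of $t_z$, every element of $U_3$ lies in some triple of $T_1$. Thus $|T_1|\ge|T_2|+n-\nu$. Averaging the two bounds on $|A|$, we get
$$|A|\le h+(n+\nu)/2.$$
There are $2^{3h}$ sets of types. So, if $\nu\le(1-\varepsilon_0)n$, there are at most $2^{3h}L^{h+n-\varepsilon_0n/2}$ solutions. By (6), we can take $\theta=L^{h+n}$. ∎

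Deleting an entry from a simple vector leaves a simple vector. So, once a pure rule has a vector that is not simple, none of its longer vectors is simple. Theorems 2 and 3 therefore give a complete classification.

**Corollary 2.** *Assume NP ≠ RP and let $\mathcal R$ be a pure scoring rule. Then $\mathcal R$ WINNING PROBABILITY has an FPRAS if and only if all the vectors of $\mathcal R$ are simple.*

Lemma 5 also explains why we need Theorem A. Given a graph with edge set $E$, use 2-Approval with a candidate of slack one for each vertex. For each edge, add a voter who approves its endpoints and attends with probability $\lambda/(1+\lambda)$. Then $p$ wins with probability $(1+\lambda)^{-|E|}\sum_{\mathcal M}\lambda^{|\mathcal M|}$, where $\mathcal M$ ranges over the matchings. If the graph has a perfect matching and $\lambda\ge2^{|E|}/\varepsilon$, then the perfect matchings account for this sum up to relative error $\varepsilon$.

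### 3.3 Maximin and the Probability of Losing

The *margin* of $c$ over $d$ is the number of attending voters who prefer $c$ to $d$ minus the number who prefer $d$ to $c$. The Maximin score of a candidate is his or her smallest margin, and the candidates with the highest score win.

**Theorem 4.** *The conclusion of Theorem 3 also holds for the probability that $p$ is not a Maximin winner.*

*Proof.* We keep the notation of the previous proof and use the candidates $U\cup\{p,c,d\}$. For each triple $e$ there are $L$ optional voters with the ranking
$$e\succ c\succ U\setminus e\succ p\succ d,$$
where each set is listed in an arbitrary order. Let $Q=Lh$ and $H=2Q$. By McGarvey's construction [18], polynomially many score voters can realize any polynomially bounded even margins. We require the following ones, for all $u\in U$:

- the margin of $p$ over $d$ is $-H$;
- the margin of $c$ over $u$ is $-H+4$;
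- the margins of $u$ over $p$ and of $d$ over $c$ are $-3H$;
- all other pairs are tied.

Suppose that $k$ optional voters attend and that $k_u$ of them have $u$ in their triple. The score of $p$ is $\min(-H+k,\,-k,\,3H-k)=-H+k$. Candidate $d$ and the members of $U$ score at most $-3H+k$. The margins of $c$ over $p$ and $d$ are nonnegative, and the margin of $c$ over $u$ is $-H+4+k-2k_u$.

So $p$ loses exactly if $k_u\le1$ for all $u\in U$. The number of such turnouts is the sum (7), and we finish as in Case 2. ∎

## 4 Conclusions

Under independent turnout, the chances of a long shot can be estimated efficiently when each voter acts as an ordinary edge between two candidates. Unless NP = RP, this is possible for no other pure scoring rule. The dividing line differs from the one for control by adding voters, where 3-Approval and all rules $(\alpha,\beta,0,\dots,0)$ are easy.

Our algorithm runs an approximation scheme for perfect matchings in each step, so its running time is a polynomial of high degree. Finding a practical version is a natural next task. It would also be interesting to obtain a similar classification for noise in the content of the votes, such as a prescribed number of random swaps.

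## A Missing Proofs from Section 3

### A.1 Proof of Lemma 1

We use a gadget in the style of Tutte [22]. For each edge $e=\{i,j\}$ with $i<j$, create two vertices $e_i$ and $e_j$, joined by an edge of weight one. For each vertex $i$, create $x_i$ *slots*. Join $e_i$ to all slots of $i$ by edges of weight $\lambda_e$, and join $e_j$ to all slots of $j$ by edges of weight one.

Given a perfect matching, let $S$ consist of the edges $e$ whose two vertices are matched to slots. Then $\deg_S=x$. Each such $S$ arises from exactly $\prod_ix_i!$ perfect matchings, all of weight $\lambda(S)$. So it suffices to estimate the total weight of the perfect matchings. Multiplying all weights by a common denominator changes this total by a known factor, so we may assume that they are positive integers.

Consider an edge $uv$ of integer weight $W$. Following the binary expansion of $W$, build an acyclic digraph of size $O(1+\log W)$ with source $u$, sink $v$, and exactly $W$ paths from $u$ to $v$. Subdivide each of its arcs. Split each inner vertex into an in-copy and an out-copy, joined by an edge. Turn each arc into an edge from the out-copy of its tail to the in-copy of its head, where $u$ and $v$ stand for themselves. Replace the edge $uv$ by this gadget.

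In a perfect matching, an inner vertex of the digraph has either no chosen arcs, or one incoming and one outgoing chosen arc. By acyclicity, the chosen arcs of a gadget either form the empty set or form one of the $W$ paths. The gadget thus behaves as an edge of weight $W$. The resulting graph is simple and unweighted, and Theorem A applies. ∎

If the original graph is bipartite, then so is the resulting one, and the algorithm of Jerrum, Sinclair, and Vigoda [13] can replace Theorem A.

### A.2 Missing Details for the Proof of Theorem 1

We follow the usual reduction from counting to sampling [14]. Let $\xi=\varepsilon/(20n(D+1))$ and run the sampler with $\eta=\xi/8$, so that its error is at most $\xi/2$.

We choose $x_1,\dots,x_n$ one at a time. In round $i$, we draw $O(\xi^{-2}\log(2n(D+1)))$ independent samples with the first $i-1$ coordinates fixed. We let $x_i$ be the most frequent value of the $i$-th coordinate, and we let $\rho_i$ be its frequency. By Hoeffding's inequality, with probability at least $1-1/(8n)$ all the frequencies in this round are within $\xi$ of the true conditional probabilities. As $\rho_i\ge1/(D+1)$, we then have
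$$1-\frac{\varepsilon}{20n}\le\frac{\pi(x_i\mid x_1,\dots,x_{i-1})}{\rho_i}\le1+\frac{\varepsilon}{20n}.$$
In particular, the instance for the next round has positive total weight.

Since $Z=w(x)/\pi(x)$, the output $\tilde w(x)/\prod_i\rho_i$ has relative error at most $\varepsilon$. The stored estimates fail with probability at most $1/8$, and the $n$ rounds together fail with probability at most $1/8$. ∎

### A.3 Proof of Lemma 5

The $m$ cyclic shifts of a ranking give all candidates the same score. Let $c$ immediately follow $c'$ in this ranking, and swap them in the shift where they occupy positions $j$ and $j+1$. The resulting $m$ votes *transfer* $s_j-s_{j+1}$ points from $c'$ to $c$, relative to equal scores.

Put $\Gamma=s_1-s_m$, which is the sum of all gaps, and fix a dummy $d$. Using transfers between $d$ and the candidates other than $p$, we put each $c\in R$ exactly $t_c$ points below $p$, and each dummy other than $d$ exactly $Q\Gamma$ points below $p$. Let $J$ be the number of transfers made. It is polynomially bounded, and $d$ is now at most $J\Gamma$ points above $p$.

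Finally, we transfer $(J+Q)\Gamma$ points from $d$ to every other candidate. This preserves the score differences among the other candidates and leaves $d$ at least $Q\Gamma$ points below $p$. Each optional voter puts load at most $\Gamma$ on any candidate, so no dummy can overtake $p$. For the relevant candidates, not overtaking $p$ is exactly condition (5). ∎
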